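\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\begin{document}
\title{The Rationality of the Moduli Spaces of Harmonic and Willmore Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Summary}
Let $\HH_{m,d}$ be the variety of full, horizontal, holomorphic maps of
degree $d$ from $\proj^1$ to the twistor space of $S^{2m}$. The linearly
full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$ form two copies of
$\HH_{m,d}$, exchanged by the antipodal map ([C], [Ba]).
Let $\NN_n$ be the variety of null immersions of degree $n\geq 2$ of
$\proj^1$ in the quadric threefold. The complete minimal surfaces of genus
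$0$ in $\mathbb{R}^3$ with $n$ embedded planar ends are real parts of these
curves, and every non-round Willmore sphere in $S^3$ is the conformal
compactification of such a surface ([Br2], [Br3]).

Both varieties are defined by nonlinear period conditions whose number
grows with the degree. The problem considered here is to solve these
conditions by free parameters. It is solved in all degrees: {\em the
varieties $\HH_{m,d}$ and $\NN_n$ are rational whenever they are nonempty.}
More precisely, there are explicit birational equivalences
$$\HH_{m,d}\ \sim\ SO(2m+1,\com)\times \Sym^{\,d-m(m+1)/2}(\com^2),
\qquad d\geq \frac{m(m+1)}{2},$$
$$\NN_n\ \sim\ SO(5,\com)\times \com^{\,n-4},
\qquad n=4,\ n=6,\ \text{or}\ n\geq 8.$$
The space $\NN_n/PGL_2$ of unparametrized curves is also rational.
So is $\HH_{m,d}/PGL_2$ for $m\geq 2$ and $d$ odd. For even $d$, only the
unirationality of this last quotient is obtained.

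The following was known. Barbosa determined $\HH_{m,d}$ in the lowest
degree [Ba]. For $m=2$, Verdier and Loo found the components and the
dimension ([V], [L]), and Bolton and Woodward gave explicit descriptions for
$d\leq 5$ ([B-W1], [B-W2]). Fern\'andez proved that $\HH_{m,d}$ has
dimension $2d+m^2$ by relating it to a determinantal variety [F].
The formulas of [Br1] and [F-S-W] produce harmonic maps from arbitrary
meromorphic functions, but they do not parametrize the maps of a given area.
Bryant described $\NN_4$ and $\NN_6$ and showed that $\NN_n$ is empty for
$n=2,3,5,7$ ([Br3], [Br4], see also [K-S]). Examples in the other degrees
are found in [P-X] and [Mi].

The method is to use the group action to concentrate as many poles as
possible at one point. The period conditions at that point follow from the
others by the residue theorem, and the others form a square inhomogeneous
linear system. It must then be shown that no component of the moduli space
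is missed. This is done by a tangent space calculation on $\proj^1$ and, for
$\HH_{m,d}$, by intersecting complete subvarieties with a boundary divisor.

The matrices $M$ and $A$ below occur in [F] and [K-S] respectively.
Similar linear systems define the rational solutions of the KP hierarchy
[W]. Lemma \ref{diag} adapts Calabi's use of the vanishing of holomorphic
differentials on the sphere [C], in the manner of the higher Gaussian maps
of [A-C].

\section{The Parametrizations}
All varieties are complex and carry the reduced structure. Let $z$ be the
coordinate on $\proj^1$. The order of pole at $\infty$ of a rational
function $f$ is denoted by $\deg_\infty f$. If $f$ has no residues,
$\int f$ is the primitive whose Laurent series at $\infty$ has no constant
term. $\Conf_k$ is the space of $k$ distinct ordered points of $\com$.

\subsection{$\HH_{m,d}$}
Let $V=\com^m\oplus\com\oplus\com^m$, with coordinates $(x,u,y)$ and
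quadratic form $u^2+2x\cdot y$. The twistor space $Z$ is the variety of
isotropic $m$-planes in $V$. Let $E_\infty$ be the plane $x=0$, $u=0$, and
let $\Theta\subset Z$ be the divisor of planes meeting $E_\infty$
nontrivially. A plane outside $\Theta$ is spanned by the columns of a
unique matrix
\begin{equation}\label{frame}
\begin{pmatrix} I\\ q^T\\ Y\end{pmatrix},
\qquad q\in\com^m,\qquad Y+Y^T=-qq^T.
\end{equation}
The Pl\"ucker coordinate given by the first $m$ rows has divisor $2\Theta$.
The stabilizer of $E_\infty$ in $SO(V)$ acts on $q$ by the affine
substitutions $q\mapsto Lq+b$. The elements acting trivially on $q$ add a
constant skew matrix to $Y$.

A map $\psi:\proj^1\to Z$, $z\mapsto E_z$, has {\em degree}
$d=\deg\psi^*\Theta$. It is {\em horizontal} if the derivatives of the local
sections of $E$ lie in $E^\perp$. It is {\em full} if $\bigcap_z E_z=0$.
In the coordinates (\ref{frame}), horizontality is the equation
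\begin{equation}\label{hor}
Y'=-q\,q'^T.
\end{equation}
A horizontal map is full exactly when $q_1',\ldots,q_m'$ are linearly
independent. A vector $q$ of rational functions comes from a horizontal map
exactly when $qq'^T$ has no residues. Then, up to a constant skew matrix,
\begin{equation}\label{Y}
Y=-\frac12\, qq^T+\frac12\int (q'q^T-qq'^T).
\end{equation}

Let $d_0=m(m+1)/2$. One result of [C] and [Ba] will be used:
\begin{enumerate}
\item[($*$)] $\HH_{m,d}$ is empty for $d<d_0$, and $\HH_{m,d_0}$ is a single
orbit of $SO(V)$.
\end{enumerate}
For $t\in\Conf_k$ and $\lambda\in\com^k$, define a symmetric matrix
$M=M(t,\lambda)$ by
$$M_{ii}=\lambda_i,\qquad M_{ij}=\frac{1}{(t_i-t_j)^2}\quad (i\neq j).$$
If $M$ is invertible, define a $k\times m$ matrix $v$ and functions
$q_1,\ldots,q_m$ by
\begin{equation}\label{q}
(Mv)_{ij}=j\,t_i^{\,j-1},\qquad
q_j=z^j+\sum_{i=1}^k\frac{v_{ij}}{z-t_i}.
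\end{equation}

\begin{pr}\label{one}
Let $m\geq 1$, $k\geq 0$, and $d=d_0+k$. For general $(t,\lambda)$,
formulas (\ref{Y}) and (\ref{q}) define a point $\psi_{t,\lambda}$ of
$\HH_{m,d}$. The variety $\HH_{m,d}$ is irreducible, and the map
$$SO(V)\times\Sym^k(\com^2)\dashrightarrow\HH_{m,d},\qquad
\big(g,\{(t_i,\lambda_i)\}\big)\mapsto g\cdot\psi_{t,\lambda}$$
is birational. In particular, $\HH_{m,d}$ is rational.
\end{pr}

\subsection{$\NN_n$}
Let $Q\subset\proj^4$ be the quadric $x_0x_4=\det X$, where $X$ is a
symmetric $2\times 2$ matrix. An immersion $\proj^1\to Q$ is {\em null} if
its tangent lines lie in $Q$. The hyperplane $x_0=0$ is tangent to $Q$ at
$p_\infty=(0,0,1)$. Its complement in $Q$ is the space $\com^3$ of points
$(1,X,\det X)$, where the null condition reads $\det X'=0$. The stabilizer
of $p_\infty$ in $SO(5,\com)$ is the group of substitutions
$X\mapsto LXL^T+C$, with $L\in GL_2/\{\pm1\}$ and $C$ symmetric. The
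curves transverse to $x_0=0$ form a dense open subset of $\NN_n$. Their real
parts, taken in orthonormal coordinates on $\com^3$, are the minimal surfaces
with $n$ embedded planar ends.

Let $t\in\Conf_\ell$, and let $p$ be a polynomial. A function
$$s=p+\sum_{i=1}^{\ell}\frac{a_i}{z-t_i}$$
is {\em adapted} to $t$ if its Laurent series at each $t_i$ has no constant
term. Define a skew matrix $A=A(t)$ by $A_{ij}=1/(t_i-t_j)$ for $i\neq j$.
Then $s$ is adapted exactly when
\begin{equation}\label{adapt}
(Aa)_i=-p(t_i),\qquad 1\leq i\leq \ell.
\end{equation}
A product of two adapted functions has no residues. Hence adapted functions
$s_0,s_1$ with polynomial parts $1,z$ define a null curve
\begin{equation}\label{X}
X=\int\begin{pmatrix}s_0^2&s_0s_1\\ s_0s_1&s_1^2\end{pmatrix}.
\end{equation}

\begin{pr}\label{two}
Let $n=\ell+4$, where $\ell\geq 0$ and $\ell\neq 1,3$. Choose $t,s_0,s_1$
as follows.
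\begin{enumerate}
\item[(i.)] $\ell$ even. Let $t_1,\ldots,t_\ell$ be general unordered points.
Then $s_0,s_1$ exist and are unique.
\item[(ii.)] $\ell$ odd. Choose general unordered points
$\tau_1,\ldots,\tau_{\ell-5}$, a general monic quadratic polynomial $p$, and
a general $c\in\com$. There is a unique function $\sigma$ adapted to $\tau$
with polynomial part $p$. Let $t_1,\ldots,t_\ell$ be the zeros of
$c-\int\sigma^2$. Then $s_0,s_1$ exist, and each varies in an affine line.
\end{enumerate}
In both cases the choices form a rational variety $S$ of dimension $\ell$.
The variety $\NN_n$ is irreducible, and formula (\ref{X}) together with the
group action defines a birational map
$SO(5,\com)\times S\dashrightarrow\NN_n$.
\end{pr}

\noindent
The group $PGL_2$ acts on both spaces by reparametrization. Quotients are
understood birationally.

\begin{pr}\label{three}
$\NN_n/PGL_2$ is rational for all $n$ as above. $\HH_{m,d}/PGL_2$ is rational
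for $m\geq 2$ and all odd $d\geq d_0$.
\end{pr}

\section{Tangent Space Calculations}
\subsection{Functions of two variables}
The following criterion will be applied to both $M$ and $A$.

\begin{lm}\label{diag}
Let $F(z,w)$ be a finite sum of products $f(z)g(w)$ of rational functions with
$\deg_\infty f+\deg_\infty g<0$. Suppose that for every $t\in\com$ there is a
unit $h\in\com[[\xi]]$ with the following property. If
$$h(\xi)h(\eta)F(t+\xi,t+\eta)=\sum_e F_e(\xi,\eta)$$
with $F_e$ homogeneous of degree $e$, then each nonzero $F_e$ vanishes to order
at most $e$ along $\xi=\eta$. Then $F=0$.
\end{lm}
\begin{proof}
Suppose $F\neq 0$. Let $\nu\geq 0$ be its order along $z=w$. Then
$\phi(z)=(\partial_w^\nu F)(z,z)$ is a nonzero rational function with
$\deg_\infty\phi<0$.

Fix $t\in\com$. Each $F_e$ is a Laurent polynomial, and
$(\partial_\eta^jF_e)(\xi,\xi)$ is a constant multiple of $\xi^{e-j}$.
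For $j<\nu$ the sum over $e$ vanishes, so each term vanishes. By the
hypothesis, $F_e=0$ for $e<\nu$. Therefore
$$h(\xi)^2\phi(t+\xi)=\sum_{e\geq\nu}(\partial_\eta^\nu F_e)(\xi,\xi)$$
is regular. Thus $\phi$ is a polynomial, a contradiction.
\end{proof}

\noindent
The local hypothesis is automatic where all the functions $f,g$ are regular.
At the poles it will be checked by counting terms. By the Vandermonde
determinant, a nonzero homogeneous Laurent polynomial with at most $e+1$
terms vanishes to order at most $e$ along $\xi=\eta$.

\subsection{The symmetric matrix}
\begin{lm}\label{sym}
Let $(t,\lambda)\in\Conf_d\times\com^d$, and let $K=\ker M(t,\lambda)$. The
map $(\delta t,\delta\lambda)\mapsto\delta M|_{K\times K}$ is surjective onto
$\Sym^2K^*$.
\end{lm}
\begin{proof}
Let $v$ be a $d\times c$ matrix whose columns form a basis of $K$, and let
$v_i\in\com^c$ be its rows. A functional vanishing on the image of the map is a
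symmetric bilinear form $B$ on $\com^c$ satisfying
$$\sum_{i,j}\delta M_{ij}\,B(v_i,v_j)=0$$
for all variations. Let $q=\sum v_i/(z-t_i)$ and $r_i=q-v_i/(z-t_i)$. The
equation $Mv=0$ says $r_i'(t_i)=\lambda_iv_i$. The variations of $\lambda_i$
and $t_i$ give
\begin{equation}\label{B}
B(v_i,v_i)=0,\qquad B\big(v_i,r_i''(t_i)\big)=0.
\end{equation}

Apply Lemma \ref{diag} to $F=B(q'(z),q'(w))$. At $t_i$, take
$h=(1-\lambda_i\xi^2)^{-1}$. Then
$$h(\xi)\,q'(t_i+\xi)=-v_i\,\xi^{-2}+r_i''(t_i)\,\xi+O(\xi^2).$$
Only the exponents $-2,1,2,3,\ldots$ occur. The possible parts of negative
degree are $F_{-4}$ and $F_{-1}$, and they vanish by (\ref{B}). The part $F_0$
is a multiple of $\xi^{-2}\eta^2+\xi^2\eta^{-2}$, which does not vanish along
$\xi=\eta$. For $e\geq 1$, the exponent of $\xi$ in a term of $F_e$ is $-2$,
$e+2$, or one of $1,\ldots,e-1$. So $F_e$ has at most $e+1$ terms. Hence
$F=0$. The components of $q'$ are linearly independent, so $B=0$.
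\end{proof}

\subsection{The skew matrix}
Two spaces $D$ of data $(t,p_1,\ldots,p_r)$ are needed:
\begin{enumerate}
\item[(a.)] $r=2$, $(p_1,p_2)=(1,z)$, and $D=\Conf_\ell$.
\item[(b.)] $r=1$, $p_1$ is any monic quadratic polynomial, and
$D=\Conf_\ell\times\com^2$.
\end{enumerate}

\begin{lm}\label{skew}
In either case, let $\Sigma_\kappa$ be the variety of data with
$\dim\ker A(t)=\kappa$, together with $r$ functions adapted to $t$ with
polynomial parts $p_1,\ldots,p_r$. Then
$\dim\Sigma_\kappa\leq\dim D-\binom{\kappa}{2}$.
\end{lm}
\begin{proof}
Let $P$ be the $\ell\times r$ matrix $(p_j(t_i))$. Let $D_\kappa\subset D$ be
the locus where $A$ and the augmented matrix $(A\,|\,P)$ both have rank
$\ell-\kappa$. By (\ref{adapt}), $\Sigma_\kappa$ maps to $D_\kappa$ with
fibers of dimension $r\kappa$. It suffices to show that $D_\kappa$ has
codimension at least $\binom{\kappa}{2}+r\kappa$.

Fix a nonsingular point of $D_\kappa$. The kernel $\tilde K$ of $(A\,|\,P)$ is
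identified with the space of adapted functions whose polynomial part is in the
span of the $p_j$. The subspace $K=\ker A$ consists of those with polynomial
part $0$. Since $A$ is skew and the ranks agree, $K$ is also the left kernel of
$(A\,|\,P)$. A tangent vector to $D_\kappa$ therefore satisfies
\begin{equation}\label{tang}
\rho^T\,\delta(A\,|\,P)\,s=0\qquad\text{for all }\rho\in K,\ s\in\tilde K.
\end{equation}
The left side is skew on $K\times K$. It defines a linear map from
$K\wedge\tilde K\subset\Lambda^2\tilde K$ to the cotangent space of $D$. The
source has dimension $\binom{\kappa}{2}+r\kappa$, so injectivity must be shown.

Regard $\rho\wedge s$ as the function $\rho(z)s(w)-s(z)\rho(w)$. Write the
Laurent series at $t_i$ as
$$\rho=\rho_{-1}\xi^{-1}+\rho_1\xi+\cdots,\qquad
s=s_{-1}\xi^{-1}+s_{1}\xi+\cdots.$$
Direct differentiation shows that the coefficient of $\delta t_i$ in
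(\ref{tang}) is $\rho_{-1}s_1-s_{-1}\rho_1$. This is the coefficient of
$\xi^{-1}\eta$ in $\rho\wedge s$.

Let $F$ be in the kernel of the map, and take $h=1$ in Lemma \ref{diag}. At
$t_i$, only the exponents $-1,1,2,\ldots$ occur. Thus $F_{-1}=0$. Also
$F_{-2}=0$ by skew symmetry, and $F_0=0$ by the preceding paragraph. For
$e\geq1$, the exponent of $\xi$ in a term of $F_e$ is $-1$, $e+1$, or one of
$1,\ldots,e-1$. The local hypothesis holds.

It remains to check the degrees at $\infty$. Write
$$F=F^{(0)}+\sum_{j=1}^r\rho^{(j)}\wedge s^{(j)},$$
where $F^{(0)}\in\Lambda^2K$, $\rho^{(j)}\in K$, and $s^{(j)}$ has polynomial
part $p_j$. The residues $b_i$ of $\rho^{(j)}$ satisfy
$\sum b_i=\sum b_it_i=0$. In case (a), this holds since $K$ is the left kernel.
In case (b), it follows by varying the two lower coefficients of $p_1$. Hence
$\deg_\infty\rho^{(j)}\leq-3$, while $\deg_\infty s^{(j)}\leq 2$. All elements
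of $K$ vanish at $\infty$. Lemma \ref{diag} now gives $F=0$.
\end{proof}

\section{The Rationality of $\HH_{m,d}$}
\subsection{Poles}
Let $q=v/(z-t)+r$, with $v\neq0$ and $r$ regular at $t$. The residue of
$qq'^T$ at $t$ is $v\,r'(t)^T-r'(t)\,v^T$. It vanishes exactly when
$r'(t)=\lambda v$ for a (unique) scalar $\lambda$. Consequently, if $p$ is a
vector of polynomials and all $v_i\neq 0$, then
$q=p+\sum v_i/(z-t_i)$ defines a horizontal map exactly when
\begin{equation}\label{res}
\sum_j M_{ij}(t,\lambda)\,v_j=p'(t_i)
\end{equation}
for some $\lambda$ and all $i$.

\begin{lm}\label{poles}
Let $\psi$ be a horizontal map with image not contained in $\Theta$.
\begin{enumerate}
\item[(i.)] A point lies outside $\psi^*\Theta$ exactly when $q$ is regular
there. It has multiplicity $1$ in $\psi^*\Theta$ exactly when $q$ has a simple
pole there.
\item[(ii.)] If $\deg_\infty q_j=j$ for all $j$, then $\psi(\infty)=E_\infty$,
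and $\infty$ has multiplicity $d_0$ in $\psi^*\Theta$.
\end{enumerate}
\end{lm}
\begin{proof}
Twice the multiplicity is the largest order of pole of a maximal minor of
(\ref{frame}). If $q$ is regular, so is $Y$ by (\ref{hor}). The entry
$Y_{jj}=-q_j^2/2$ is, up to sign, a maximal minor. Hence multiplicity $1$
forces a simple pole of $q$.

Conversely, let $q$ have a simple pole at $\xi=0$. After a linear
substitution, only $q_1$ has a pole. The residue condition gives $q_j'(0)=0$
for $j>1$. By (\ref{hor}), all columns of (\ref{frame}) except the first are
regular. In the first column, $Y_{11}$ has a double pole, and
$Y_{j1}=-q_jq_1-Y_{1j}$ has at most a simple pole for $j>1$. So the
multiplicity is $1$.

For (ii), scale the $q_j$ to have leading coefficient $1$. Give the $j^{th}$
column weight $j$, and give the rows $x_i$, $u$, $y_i$ the weights $-i$, $0$,
$i$. The order of pole of an entry is at most the sum of its two weights.
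Hence every maximal minor other than $\det Y$ has a pole of order less than
$m(m+1)$. The leading term of $Y_{ij}$ is $-jz^{i+j}/(i+j)$. The Cauchy
determinant $\det(1/(i+j))$ is nonzero, so $\deg_\infty\det Y=m(m+1)$.
\end{proof}

\subsection{The boundary}
Allow the $\lambda_i$ to vary in $\proj^1$. Let $K(t,\lambda)\subset\com^d$ be
the solution space of $Mv=0$, where the $i^{th}$ equation is read as $v_i=0$ if
$\lambda_i=\infty$. Let
$$I_d\subset\Conf_d\times(\proj^1)^d\times Gr(m,d)$$
be the closed subvariety of triples $(t,\lambda,U)$ with
$U\subset K(t,\lambda)$. The symmetric group $\mathfrak S_d$ acts freely on
$I_d$.

\begin{lm}\label{smooth}
$I_d$ is empty or nonsingular of pure dimension $2d-d_0$. The equality
$U=K(t,\lambda)$ holds on a dense open subset.
\end{lm}
\begin{proof}
Fix $(t,\lambda)$, and let $c=\dim K(t,\lambda)$. Let $J$ be the set of indices
with $\lambda_i=\infty$, and let $J'$ be its complement. Near the given point,
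let $\mu$ be the diagonal matrix with entries $1/\lambda_i$, $i\in J$. Let
$M^0$ be the off-diagonal part of $M$. Elimination of the variables $v_i$,
$i\in J$, leaves the symmetric matrix
$$M_{J'J'}-M_{J'J}\,(1+\mu M^0_{JJ})^{-1}\mu\,M_{JJ'}.$$
Along $\mu=0$, this is the matrix $M$ of the points indexed by $J'$. Next
eliminate a principal block of size $|J'|-c$ which is invertible at the given
point. The nearby spaces $K$ are now identified with the kernels of a
symmetric $c\times c$ matrix $\bar M$ vanishing at the given point. By Lemma
\ref{sym} for $J'$, $\bar M$ is locally a smooth morphism to the space of
symmetric matrices.

The pairs $(\bar M,U)$ with $U\subset\ker\bar M$ and $\dim U=m$ form a vector
bundle over $Gr(m,c)$. Its total space has dimension $c(c+1)/2-d_0$, and
$U=\ker\bar M$ on a dense open subset. Locally, $I_d$ is the base change of
this variety by a smooth morphism. Both claims follow.
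\end{proof}

\begin{lm}\label{conn}
$I_d/\mathfrak S_d$ is irreducible for $d\geq d_0$.
\end{lm}
\begin{proof}
By Lemma \ref{smooth}, connectedness suffices. A point of $I_d$ and a basis of
$U$ give a $d\times m$ matrix $v$ of rank $m$. By (\ref{res}) and Lemma
\ref{poles}, $q=\sum v_i/(z-t_i)$ defines a full horizontal map whose degree is
the number of nonzero rows of $v$.

Let $d=d_0$. By ($*$), all rows are nonzero, so all $\lambda_i$ are finite.
Thus $I_{d_0}/\mathfrak S_{d_0}$ is the image of the open subset of
$\HH_{m,d_0}$ where $\psi^*\Theta$ consists of distinct finite points. This
subset is nonempty by Kleiman's theorem on general translates [Kl], and it is
irreducible by ($*$).

Let $d>d_0$, and proceed by induction. The locus $\Delta\subset I_d$ defined by
$\lambda_d=\infty$ is the complement in $I_{d-1}\times\com$ of the divisors
$t_d=t_i$. So the image of $\Delta$ in $I_d/\mathfrak S_d$ is nonempty and
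connected. Let $C$ be any component of $I_d$. Choose a point of $C$ at which
$U=K(t,\lambda)$. The fiber of $C\to\Conf_d$ through this point is projective,
of local dimension at least $d-d_0>0$. Near the point, it maps injectively to
$(\proj^1)^d$. Its image is complete and of positive dimension, so is not
contained in $\com^d$. Hence $C$ meets a divisor $\lambda_i=\infty$, and a
translate of $C$ by $\mathfrak S_d$ meets $\Delta$.
\end{proof}

\subsection{Proof of Proposition \ref{one}}
Let $\HH^\circ\subset\HH_{m,d}$ be the open subset where $\psi^*\Theta$
consists of $d$ distinct finite points. Every component of $\HH_{m,d}$ is
invariant under the connected group $SO(V)$. By [Kl], $\HH^\circ$ is dense. By
Lemma \ref{poles} and (\ref{res}), a point of $\HH^\circ$ with ordered poles
consists of
\begin{enumerate}
\item[(1.)] a point of $I_d$ and a basis $v$ of $U$ with no zero row,
\item[(2.)] a vector $b\in\com^m$, so that $q=b+\sum v_i/(z-t_i)$,
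\item[(3.)] a skew constant of integration in (\ref{Y}).
\end{enumerate}
By Lemmas \ref{smooth} and \ref{conn}, $\HH_{m,d}$ is empty or irreducible of
dimension $2d+m^2$.

Let $\Omega\subset\Sym^k(\com^2)$ be the open subset where the $t_i$ are
distinct, $M$ is invertible, and the matrix $v$ of (\ref{q}) has no zero row.
It is nonempty: if all $\lambda_i$ equal a large number $\Lambda$, then
$v_{i1}$ is asymptotic to $1/\Lambda$. Equation (\ref{q}) is (\ref{res}) for
$p=(z,z^2,\ldots,z^m)$. Hence $\psi_{t,\lambda}$ is horizontal. It is full since
the $q_j$ have distinct positive orders of pole at $\infty$. By Lemma
\ref{poles}, its degree is $d_0+k$.

The map $SO(V)\times\Omega\to\HH_{m,d}$ is injective. Indeed, suppose
$g\cdot\psi_{t,\lambda}=\psi_{\tilde t,\tilde\lambda}$. Evaluation at $\infty$
shows that $g$ fixes $E_\infty$. So $\tilde q=Lq+b$. Comparison of polynomial
parts gives $L=I$ and $b=0$. The vector $q$ determines its poles $t_i$ and the
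scalars $\lambda_i$, so the two points of $\Omega$ agree. Finally, $g$ adds a
constant to $Y$ and fixes $\psi_{t,\lambda}$, so $g=1$.

The source has dimension $m(2m+1)+2k=2d+m^2$. In characteristic $0$, an
injective map between irreducible varieties of equal dimension is birational.
The group $SO(V)$ is rational by the Cayley transform. Birational coordinates
on $\Sym^k(\com^2)$ are the coefficients of $\prod(z-t_i)$ and of the
polynomial of degree less than $k$ with value $\lambda_i$ at $t_i$. \qed

\section{The Rationality of $\NN_n$}
\subsection{The normal form}
Let $x\in\NN_n$. The image of $x$ spans $\proj^4$, since a null curve in a
hyperplane section of $Q$ is a line. The map $x$ is birational onto its image,
since it induces an unramified map from $\proj^1$ to the normalization of the
image.

\begin{lm}\label{general}
For general $w\in\proj^1$, the tangent hyperplane to $Q$ at $x(w)$ cuts out on
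$\proj^1$ the divisor $4w$ plus $n-4$ distinct other points.
\end{lm}
\begin{proof}
Lift $x$ to a vector of polynomials. Let $\langle\,,\rangle$ be the bilinear
form of $Q$, and let $\Phi(z,w)=\langle x(z),x(w)\rangle$. Differentiation of
$\langle x,x\rangle=\langle x',x'\rangle=0$ shows that $\Phi$ vanishes to order
at least $4$ along the diagonal. The order is exactly $4$, since the vanishing
sequence of $x$ at a general point is $0,1,2,3,4$.

It suffices to show that the other components of $\Phi=0$ in
$\proj^1\times\proj^1$ are reduced. At a general point $(z,w)$ of a multiple
component, $\Phi=\Phi_z=\Phi_w=0$. The isotropic vector $x(w)$ is then
orthogonal to the maximal isotropic subspace spanned by $x(z)$ and $x'(z)$, so
lies in it. Thus $x(w)$ is on the tangent line at $z$. Likewise, $x(z)$ is on
the tangent line at $w$. Either the two points or the two tangent lines
coincide. In characteristic $0$, the Gauss map of a curve other than a line is
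birational onto its image. So there are only finitely many such pairs with
$z\neq w$, a contradiction.
\end{proof}

Let $\ell=n-4$. Let $\Sigma$ be the variety of triples $(t,s_0,s_1)$, where
$t\in\Conf_\ell$ and $s_0,s_1$ are adapted to $t$ with polynomial parts $1,z$.
Let $\Sigma^\circ\subset\Sigma$ be the open subset where the vector
$s=(s_0,s_1)$ has a pole at every $t_i$ and no zero in $\com$. Let
$\NN^\circ\subset\NN_n$ be the open subset where $w=\infty$ has vanishing
sequence $0,1,2,3,4$ and satisfies the conclusion of Lemma \ref{general}. The
components of $\NN_n$ are invariant under $PGL_2$, so $\NN^\circ$ is dense.

\begin{lm}\label{normal}
Formula (\ref{X}) defines a bijection
$SO(5,\com)\times\Sigma^\circ/\mathfrak S_\ell\to\NN^\circ$.
\end{lm}
\begin{proof}
Let $X$ be given by (\ref{X}) at a point of $\Sigma^\circ$. It is an immersion
where it is regular. At $t_i$, it has a simple pole with residue of rank $1$.
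So $\det X$ has at most a simple pole, and the curve is transverse to $x_0=0$
there. At $\infty$, the functions $1$, $X_{00}$, $X_{01}$, $X_{11}$, $\det X$
have leading terms $1$, $z$, $z^2/2$, $z^3/3$, $z^4/12$. Hence the curve has
degree $\ell+4$, sends $\infty$ to $p_\infty$, and lies in $\NN^\circ$.

Conversely, let $x\in\NN^\circ$. Move $x(\infty)$ to $p_\infty$. Then $X$ has
exactly $\ell$ finite poles $t_i$, all simple. Since $X'$ has rank $1$, it
equals $\varphi\,\hat s\hat s^T$, where $\hat s$ is a pair of coprime
polynomials and $\varphi$ is a rational function. As $x$ is an immersion,
$\varphi$ is a constant multiple of $\prod(z-t_i)^{-2}$. Thus $X'=ss^T$, where
$s$ is unique up to sign, has simple poles at the $t_i$, and has no zero in
$\com$. If $s=a/\xi+b+\cdots$ at $t_i$, the vanishing of the residue
$ab^T+ba^T$ forces $b=0$. So the components of $s$ are adapted to $t$.

By the hypothesis on the vanishing sequence, the orders of pole at $\infty$ in
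the span of $1$ and the entries of $X$ are $0,1,2,3$. Every nontrivial
combination of the entries of $X'$ therefore has $\deg_\infty$ equal to $0$,
$1$, or $2$. Taking squares shows that every nontrivial combination of the
components of $s$ has $\deg_\infty$ equal to $0$ or $1$. So their polynomial
parts form a basis of the span of $1,z$. There is then a unique substitution
$X\mapsto LXL^T+C$ which brings $X$ to the form (\ref{X}).
\end{proof}

For $\ell=0$, $\Sigma^\circ$ is a point. For $\ell=2$ and $\ell\geq4$, a point
of $\Sigma^\circ$ is given by the $\ell^{th}$ roots of unity and
\begin{equation}\label{cyclic}
s_0=1+\frac{2\ell}{\ell-1}\cdot\frac{1}{z^\ell-1},\qquad
s_1=z+\frac{2\ell}{\ell-3}\cdot\frac{z}{z^\ell-1}.
\end{equation}
Indeed, the constant terms of $1/(z^\ell-1)$ and $z/(z^\ell-1)$ at $z=1$ are
$(1-\ell)/2\ell$ and $(3-\ell)/2\ell$. The other poles follow by symmetry. The
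zeros of $s_0$ satisfy $z^\ell=-(\ell+1)/(\ell-1)$, while those of $s_1$
satisfy $z=0$ or $z^\ell=-(\ell+3)/(\ell-3)$.

By Lemma \ref{normal}, Proposition \ref{two} is reduced to the description of
$\Sigma/\mathfrak S_\ell$. The variety $\Sigma$ is cut out of
$\Conf_\ell\times\com^{2\ell}$ by $2\ell$ equations. So each of its components
has dimension at least $\ell$. By Lemma \ref{skew}(a), each has dimension
exactly $\ell$, and $\dim\ker A\leq1$ on a dense open subset of $\Sigma$.

\subsection{Even degree}
If $\ell$ is even, the skew matrix $A$ has even corank. Hence $A$ is invertible
on a dense open subset of $\Sigma$. By (\ref{adapt}), this subset maps
isomorphically onto an open subset of $\Conf_\ell$. So
$\Sigma/\mathfrak S_\ell$ is birational to $\Sym^\ell(\com)=\com^\ell$. Case
(i) of Proposition \ref{two} is proved.

\subsection{Odd degree}
If $\ell$ is odd, $A$ has corank $1$ on a dense open subset of $\Sigma$. Let
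$T\subset\Conf_\ell/\mathfrak S_\ell$ be the locus where $A$ has corank $1$ and
a generator $b$ of the kernel satisfies $\sum b_i=\sum b_it_i=0$. A dense open
subset of $\Sigma/\mathfrak S_\ell$ is a torsor under a vector bundle of rank
$2$ over $T$. Such a torsor is Zariski locally trivial. Hence $T$ has pure
dimension $\ell-2$, and it remains to parametrize $T$.

For $t\in T$, let
$$\rho=\sum_{i=1}^\ell\frac{b_i}{z-t_i},\qquad f=\int\rho^2.$$
The function $\rho$ is adapted to $t$, and $\deg_\infty\rho\leq-3$. So $f$ is a
rational function of degree at most $\ell$, with simple poles, vanishing at
$\infty$ to order at least $5$. Each $t_i$ is a pole or a zero of $\rho$. Thus
$f$, taken up to scale, determines $t$ up to finitely many choices.

\begin{lm}\label{count}
At a general point of each component of $T$, $f$ has degree $\ell$, vanishes at
$\infty$ to order exactly $5$, and has $\ell-5$ simple zeros in $\com$.
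\end{lm}
\begin{proof}
Let $e$ be the number of nonzero critical values of $f$. The point $\infty$
contributes at least $4$ to the total ramification. Each finite critical point
contributes at least $2$, since $f'$ is a square. By the Riemann--Hurwitz
formula,
$$e\ \leq\ \#\{\text{finite critical points}\}\ \leq\ \deg f-3\ \leq\ \ell-3.$$
There are finitely many covers of $\proj^1$ of given degree with given critical
values. A critical point must be placed at $\infty$, which leaves $2$
parameters for the coordinate on the domain. So the functions $f$, taken up to
scale, depend on at most $e+1$ parameters. Each component of $T$ has dimension
$\ell-2$, so all three inequalities are equalities at its general point. The
first equality shows that no finite critical point is a zero of $f$. The second
gives the order at $\infty$, and the third gives the degree.
\end{proof}

At such a point, let $\tau_1,\ldots,\tau_{\ell-5}$ be the finite zeros of $f$,
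and let $\sigma=\rho/f$. The finite poles of $\sigma$ are simple poles at the
$\tau_i$, and $\deg_\infty\sigma=2$. Since
$$\sigma^2=-(1/f)'$$
has no residues, $\sigma$ is adapted to $\tau$. There is a unique scaling of
$b$ for which the polynomial part $p$ of $\sigma$ is monic. Then
$1/f=c-\int\sigma^2$ for a constant $c$. The $t_i$ are the zeros of this
function. Hence the map $t\mapsto(\tau,p,\sigma,c)$ is injective on a dense
open subset of $T$.

Since $\ell-5$ is even, $A(\tau)$ is invertible or has corank at least $2$. By
Lemma \ref{skew}(b), the quadruples $(\tau,p,\sigma,c)$ of the second kind form
a set of dimension at most $\ell-3$. So $A(\tau)$ is invertible at the general
point of every component of $T$, and there $\sigma$ is determined by $\tau$ and
$p$. The map
$$T\dashrightarrow\Sym^{\ell-5}(\com)\times\com^2\times\com,\qquad
t\mapsto(\tau,p,c)$$
is therefore injective on a dense open subset. By dimension, every component of
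$T$ dominates the target. It follows that $T$ is irreducible and the map is
birational. Its inverse is the construction of case (ii). The proof of
Proposition \ref{two} is complete. \qed

\section{Quotients and Examples}
\subsection{Proof of Proposition \ref{three}}
Let $W$ be one of the varieties $\NN_n$, $\HH_{m,d}$ of the Proposition. Let $G$
be the corresponding orthogonal group. Let $U\subset G$ be the unipotent
radical of the stabilizer of $p_\infty$ or $E_\infty$. It acts simply
transitively on the affine chart, and $\dim U\geq3$. The equivalences of
Propositions \ref{one} and \ref{two} are $G$-equivariant. The variety
$U\backslash G$ is rational by the Bruhat decomposition. Hence $W/U$ is
rational.

The group $U\times PGL_2$ acts generically freely on $W$. Indeed, suppose
$u\cdot\psi=\psi\circ\gamma$ for a general curve $\psi$. Then $\gamma$ permutes
the poles of $\psi$, of which there are at least $3$. So $\gamma$ has finite
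order, a power of $u$ fixes a point of the chart, and $u=1$. Now
$\psi\circ\gamma=\psi$. For $\NN_n$, this gives $\gamma=1$ since $\psi$ is
birational onto its image. For $\HH_{m,d}$, $\psi$ may be replaced by its
translate $\psi_{t,\lambda}$. Then $\gamma$ fixes $\infty$, the only multiple
pole of $q_m$. Since $q_1=z+O(1/z)$, again $\gamma=1$.

Let $W_0=W/(U\times PGL_2)$. Over the generic point of $W_0$, the variety $W/U$
is a $PGL_2$-torsor. The associated conic is the domain of the universal curve.
It carries a divisor of odd degree. If $d$ or $n$ is odd, take the divisor of
poles. If $n$ is even, take the fiber of the Gauss map $[X']$ over a fixed point
of the conic of rank $1$ matrices. The Gauss map is invariant under $U$. Its
degree is $n-1$, since $dX$ is a nowhere vanishing section of
$\mathcal O(2n-2)^{\oplus3}$. A conic with a divisor of odd degree is a
projective line, so the torsor is trivial. Torsors under $U$ over a field are
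also trivial. Hence
$$W/PGL_2\ \sim\ W_0\times\com^{\dim U}\ \sim\ (W/U)\times\com^{\dim U-3},$$
which is rational. \qed

\subsection{Rational coefficients}
The parametrizations are defined over $\mathbb Q(i)$. So are the changes from
the coordinates used here to orthonormal coordinates. A nonempty Zariski open
subset of an irreducible variety is dense in the classical topology. Hence the
curves defined over $\mathbb Q(i)$ are classically dense in $\HH_{m,d}$ and
$\NN_n$. In particular, every minimal surface of genus $0$ with $n$ embedded
planar ends is a limit of such surfaces whose coordinates are rational
functions of $\operatorname{Re}z$ and $\operatorname{Im}z$ with coefficients in
$\mathbb Q$.

\subsection{Low degrees}
For $d=d_0$, formula (\ref{q}) gives $q_j=z^j$, which lies in the orbit of the
Veronese sphere. For $d=d_0+1$, the general point of $\HH_{m,d}$ is a translate
of
$$q_j=z^j+\frac{j\,t^{j-1}}{\lambda\,(z-t)},\qquad 1\leq j\leq m.$$
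For $n=4$, formula (\ref{X}) gives the null curve of Enneper's surface. Its
general translates under $SO(5,\com)$ are Bryant's surfaces with $4$ ends. For
$n=6$, the two poles can be moved to $\pm1$, and
$$s_0=\frac{z^2+3}{z^2-1},\qquad s_1=\frac{z(z^2-5)}{z^2-1}.$$
For $n=5$ and $n=7$, the function $f$ of Section 4.3 would have degree at most
$3$ and a zero of order at least $5$. This recovers Bryant's theorem that
$\NN_5$ and $\NN_7$ are empty. For $n=9$, the poles $t_i$ are the roots of a
quintic whose derivative is a square. The choice $z^5-1$ gives the curve
(\ref{cyclic}).

\end{document}
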